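\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Chern-Lashof Theorems]{Sharp Chern-Lashof Theorems for Complex Projective Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal linear bound for the sum of the Betti numbers of a non-linear complex projective manifold in terms of its total absolute curvature, over any field, and we determine when it is attained. We also show that a manifold of total curvature less than $6$ is a linear space, a quadric, a rational scroll, or a linear section of $G(2,5)$ or of the spinor tenfold. These results strengthen both parts of a theorem of Hoisington.
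\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $m\geq1$, holomorphically immersed in $\C P^N$, and let $\T(M)$ be its total absolute curvature. Hoisington proved in \cite[Theorem 1.1]{Ho} that the real Betti numbers of $M$ have sum at most $\frac{m+1}{2}\T(M)$, and that $\T(M)<4$ only for linear subspaces. Our main result gives the optimal form of the first statement and extends the second from $4$ to $6$:

\begin{theorem}\label{main}
Suppose that $M$ is not a linear subspace.
\begin{itemize}
\item[\textbf{A.}] For every field $F$,
\[
\sum_{i=0}^{2m}\beta_i(M;F)\leq \frac m2\,\T(M).
\]
Equality holds precisely for the standard conic and the standard $\C P^1\times\C P^{m-1}$, $m\geq2$. In each dimension there is a sequence of examples with $\T(M)\to\infty$ for which the ratio of the two sides tends to $1$.

\medskip
\item[\textbf{B.}] $\T(M)\geq4$, with equality precisely for the standard embeddings of the quadric $Q^m$, of $\C P^1\times\C P^{m-1}$ $(m\geq2)$, of the Grassmannian $G(2,5)$ and of the spinor tenfold $OG(5,10)$.

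\medskip
\item[\textbf{C.}] If $\T(M)<6$, then $M$, with its hyperplane bundle, is isomorphic to a quadric, a rational normal scroll of dimension at least $2$, a linear section of $G(2,5)$ of dimension at least $4$, or a linear section of $OG(5,10)$ of dimension at least $7$.
\end{itemize}
\end{theorem}

The \emph{standard embeddings} are the following equivariant embeddings of Hermitian symmetric spaces, taken up to isometries of the ambient space. The last column is justified in Section \ref{minimal}.
\[
\begin{array}{l|c|c|c}
M & m & \sum\beta_i & \T(M)\\ \hline
\text{linear }\C P^m & m & m+1 & 2\\
\text{quadric }\sum z_i^2=0 & m & 2\lfloor m/2\rfloor+2 & 4\\
\text{Segre }\C P^a\times\C P^b,\ 1\leq a\leq b & a+b & (a+1)(b+1) & 2a+2\\
\text{quadratic Veronese }\C P^m & m & m+1 & 2m+2\\
\text{Pl\"ucker }G(2,l),\ l\geq5 & 2l-4 & l(l-1)/2 & 2\lfloor l/2\rfloor\\
OG(5,10)\subset\C P^{15} & 10 & 16 & 4\\
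\text{Cayley plane in }\C P^{26} & 16 & 27 & 6
\end{array}
\]

By Part A, no bound $\sum\beta_i\leq a\T(M)+b$ with $a<\frac m2$ holds in dimension $m$. The threshold in Part C is also optimal, since the Veronese surface has total curvature $6$. Each of the four families in Part C has a member of total curvature $4$. We do not determine exactly which of their other members can be immersed with $\T(M)<6$.

Parts A and B rest on the following inequality and its equality case:

\begin{theorem}\label{tight}
Let $U$ be the complement in $M$ of a general hyperplane section. For every field $F$,
\[
2\sum_i\beta_i(U;F)\leq\T(M).
\]
Equality holds for some $F$ if and only if $M$ is a standard embedding.
\end{theorem}

This answers a question raised in \cite[Section 3]{Ho}, which asks when the basic estimate \cite[Proposition 3.6]{Ho} is an equality:

\begin{corollary}\label{question}
With real coefficients, $\beta_{m-1}+2\beta_m+\beta_{m+1}=\T(M)$ if and only if $M$ is a standard embedding other than an odd-dimensional quadric or a Veronese manifold.
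\end{corollary}

The proofs use the Morse theory of distance functions on $U$. When these functions are perfect, a fourth-order expansion at a point of greatest normal curvature shows that the holomorphic sectional curvature is at least $2$, and a theorem of Ros applies. When $\T(M)<6$, the manifold $U$ is homotopy equivalent to a sphere. We then compare the Hodge numbers of successive linear sections of $M$ with the Riemann-Roch theorem, and use the curvature bound once more to bound the degree of the dual variety.

Section \ref{morse} reviews earlier work and sets up the Morse theory. Section \ref{minimal} proves Theorem \ref{tight}, Corollary \ref{question} and Part B. Parts A and C are proved in Sections \ref{betti} and \ref{six}.

Throughout, $\C P^N$ has holomorphic sectional curvature $4$ and $N>m$. We write $f$ for the immersion, $L=f^*\mathcal O(1)$, $h=c_1(L)$, $d=\int_Mh^m$, and $\beta(X;F)=\sum_i\beta_i(X;F)$. We write $Z_\mu$ for a general linear section of $M$ of dimension $\mu$, so that $Z_m=M$ and $U=M\setminus Z_{m-1}$, and we put $\chi_\mu=\chi(Z_\mu)$.

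\section{Distance Functions and Hyperplane Sections}\label{morse}

Chern and Lashof \cite{CL} interpreted total curvature as an average number of critical points. Hoisington transferred their theorems to $\C P^N$ through the preimage $\widetilde M$ of $M$ in $S^{2N+1}$. We know of no later improvement of his theorem. The functions we use were studied on average by Douglas, Shiffman and Zelditch \cite{DSZ}, and Biran and Jerby \cite{BJ} applied Morse theory on $U$ to manifolds with small dual variety.

The list in Theorem \ref{main}.B has appeared in other problems. It is Kimura's list of non-linear complex submanifolds with constant principal curvatures \cite{Ki}. Up to projective equivalence, it is also the list of non-linear smooth varieties with smooth dual, due to Ein \cite{Ei} and completed by Fedorov \cite{Fe}. We assume neither property.

For $q\in\C P^N$, let $U_q\subset M$ be the complement of the hyperplane orthogonal to $q$. The function
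\[
g_q=-\log\cos^2\operatorname{dist}(q,f(\cdot))
\]
is smooth, proper and bounded below on $U_q$. For almost every $q$, $U_q$ is diffeomorphic to $U$.

Given $p\in M$, choose unitary coordinates in which $M$ is parametrized near $p$ by $[1:w:\phi(w)]$, with $w\in T_pM$ and $\phi(w)$ in the normal space. Write $\phi=\phi_2+\phi_3+\cdots$ as a sum of homogeneous terms. The second fundamental form at $p$ is $\II(w,w)=2\phi_2(w)$. The point $p$ is critical for $g_q$ exactly when $q=[1:0:\eta]$ for a normal vector $\eta$, and then
\begin{equation}\label{local}
g_q(w)-g_q(0)=\log\big(1+|w|^2+|\phi(w)|^2\big)-\log|1+\langle\phi(w),\eta\rangle|^2 .
\end{equation}
Write $\eta=\tan(r)\xi$ with $|\xi|=1$, so that $q=Exp^\perp(r\xi)$. Let $\pm\kappa_1,\dots,\pm\kappa_m$, with $\kappa_i\geq0$, be the principal curvatures of $\xi$. The quadratic part of (\ref{local}) has eigenvalues $1\pm\kappa_i\tan r$. Thus $p$ is nondegenerate exactly when $r\xi$ is a regular point of $Exp^\perp$, and its index is the number of $i$ with $\kappa_i\tan r>1$. By Sard's theorem, almost every $g_q$ is a Morse function.

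Let $C_i$ be the average over $q$ of the number of critical points of $g_q$ of index $i$. Enlarging the ambient space does not change $C_i$, because projecting $q$ to $\C P^N$ changes $g_q$ by a constant. Let $P$ be the projectivized normal bundle. Propositions 1.2 and 6.3 of \cite{Ho}, with $t=\cos^2r$, give
\begin{equation}\label{average}
\frac{\T(M)}2=\sum_iC_i=\frac{N!}{\pi^{N-1}}\int_P\int_0^1\prod_{i=1}^m\big|t-(1-t)\kappa_i^2\big|\,(1-t)^{N-m-1}\,dt\,dVol_P .
\end{equation}
This may be taken as the definition of $\T(M)$. Restricting the integral to the region of index $i$ gives $C_i$.

As a graded $F[h]$-module, $H^*(M;F)$ is a direct sum of cyclic modules. We call these \emph{strings}, and call the dimension of a string its \emph{length}. The number of strings is the dimension $\lambda(M;F)$ of the kernel of multiplication by $h$. The Gysin sequence gives $\beta(\widetilde M;F)=2\lambda(M;F)$, and the hard Lefschetz theorem gives $\lambda(M;\R)=\beta_{m-1}+\beta_m$.

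\begin{proposition}\label{chain}
$\lambda(M;F)\leq\beta(U;F)\leq\frac12\T(M)$.
\end{proposition}

\begin{proof}
The second inequality follows from (\ref{average}) and the Morse inequalities. Let $i:Z_{m-1}\to M$ be the inclusion. The Gysin sequence of $i$ gives $\beta(U;F)=\dim\ker i_*+\dim\operatorname{coker}i_*$, and $\operatorname{coker}i_*$ is dual to $\ker i^*$. Multiplication by $h$ is $i_*i^*$, so its kernel has dimension at most $\dim\ker i_*+\dim\ker i^*$.
\end{proof}

We regard normal vectors as vectors of $\C^{N+1}$. Then $(p,[\xi])\mapsto(p,[\bar\xi])$ identifies $P$ with the conormal variety of $M$, which consists of the pairs of a point and a hyperplane tangent there. Let $h'$ be the hyperplane class of the second factor. The \emph{polar degrees} of $M$ are given by the classical formulas (see \cite{La,Te})
\begin{equation}\label{polar}
\delta_i=\int_Ph^{m-i}(h')^{N-1-m+i}=(-1)^i(\chi_i-2\chi_{i-1}+\chi_{i-2}),\qquad0\leq i\leq m,
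\end{equation}
where $\chi_{-1}=\chi_{-2}=0$. Let $k$ be the largest number of nonzero $\kappa_i$ at any point of $P$.

\begin{proposition}\label{polarbounds}
We have $\delta_k>0$, and $\delta_i=0$ for $i>k$. Moreover, for every $a>0$,
\[
\T(M)\leq2\sum_i\delta_i,\qquad C_m\geq\int_0^a(\delta_m-\delta_{m-1}x)e^{-x}\,dx .
\]
\end{proposition}

\begin{proof}
Split $TP$ using the normal connection. The Fubini-Study form pulled back from the first factor has eigenvalues $1$ horizontally and $0$ vertically. The form pulled back from the second has eigenvalues $\kappa_i^2$ horizontally and $1$ vertically. If $\sigma_i$ is the $i$th elementary symmetric function of the $\kappa_j^2$, it follows that
\[
\delta_i=\frac{(m-i)!\,(N-1-m+i)!}{\pi^{N-1}}\int_P\sigma_i\,dVol_P .
\]
This proves the first assertion. Replacing the product in (\ref{average}) by $\prod(t+(1-t)\kappa_i^2)$ and integrating in $t$ gives the upper bound.

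Put $x=t/(1-t)$. The index is $m$ when $x<\kappa_i^2$ for all $i$, and there $\prod(\kappa_i^2-x)\geq\sigma_m-x\sigma_{m-1}$. Elsewhere $\sigma_m-x\sigma_{m-1}\leq0$. So for $N>a$,
\[
C_m\geq\int_0^{a/N}\Big(\delta_mN(1-t)^{N-1}-\delta_{m-1}N(N-1)t(1-t)^{N-2}\Big)dt .
\]
Now enlarge the ambient space and let $N\to\infty$.
\end{proof}

\section{Manifolds with the Least Total Curvature Allowed by Their Topology}\label{minimal}

The inequality in Theorem \ref{tight} is part of Proposition \ref{chain}. If it is an equality, then $g_q$ is a perfect Morse function over $F$ for almost every $q$. We assume this in the next two results. The first is a version, for the functions $g_q$, of Ozawa's theorem on the critical sets of distance functions of taut submanifolds \cite{Oz}; see also \cite{Wi}.

\begin{lemma}\label{ozawa}
Let $q=[1:0:\eta]$. Suppose that the quadratic part $B(w)=|w|^2-2\Re\langle\phi_2(w),\eta\rangle$ of (\ref{local}) is positive semidefinite, with kernel $E\neq0$. Then for each small $x\in E$ there is a $y$ in the real orthogonal complement $E^\perp$ with $g_q(x+y)\leq g_q(0)$, and $y\to0$ as $x\to0$.
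\end{lemma}

\begin{proof}
Choose $\varepsilon'>0$ so that $g_q$ has positive definite Hessian in the variable $y$ for $|x|,|y|\leq\varepsilon'$. Then $g_q(y)>g_q(0)$ for $0<|y|\leq\varepsilon'$. Choose $\varepsilon\leq\varepsilon'$ so that $g_q>g_q(0)$ on the face $|y|=\varepsilon'$ of the box $K=\{|x|\leq\varepsilon,\ |y|\leq\varepsilon'\}$.

Replacing $\eta$ by $(1+s)\eta$ replaces $B$ by $(1+s)B-s|w|^2$. For small $s>0$, this form is nondegenerate of index $\nu=\dim E$. Nondegenerate critical points persist under perturbation. Hence there are $q_j\to q$ such that $g_j=g_{q_j}$ is perfect and has a critical point $p_j$ of index $\nu$, with $p_j\to p$. For large $j$, the function $g_j$ has positive definite Hessian in $y$ on $K$, and $X=\{g_j\leq g_j(p_j)\}$ misses the face $|y|=\varepsilon'$.

Let $S^\nu$ be the disc $\{|x|\leq\varepsilon\}$ with its boundary collapsed to a base point. Define a continuous map $\theta:X\to S^\nu$ by projecting $X\cap K$ to $E$ and sending the rest of $X$ to the base point. By strict convexity in $y$, the only preimage of $\theta(p_j)$ is $p_j$. The descending disc of $p_j$ is transverse to $E^\perp$, since the Hessian is negative on the former and positive on the latter. So $\theta$ sends the class of this disc in $H_\nu(X,X\setminus p_j;F)$ to a generator of $H_\nu(S^\nu,S^\nu\setminus\theta(p_j);F)$.

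Because $g_j$ is perfect, the class of the disc comes from $H_\nu(X;F)$. Thus $\theta$ is nonzero on $H_\nu(X;F)$, and is therefore surjective. For each $|x|<\varepsilon$, we obtain a point $x+y_j\in K$ with $g_j(x+y_j)\leq g_j(p_j)$. A limit point $y$ of the $y_j$ satisfies the required inequality. As $x\to0$, any limit point $y_0$ of these $y$ has $g_q(y_0)\leq g_q(0)$, so $y_0=0$.
\end{proof}

\begin{proposition}\label{pinching}
$|\II(e,e)|\leq1$ for every unit tangent vector $e$.
\end{proposition}

\begin{proof}
Let $\kappa$ be the maximum of $|\II(e,e)|$, attained at $e\in T_pM$. We may suppose that $\kappa>0$. Put $\eta=\II(e,e)/\kappa^2$. Then $B\geq0$ and $B(e)=0$.

In our affine chart, the Fubini-Study metric is Euclidean to first order at the origin, and its Christoffel term on a pair $(X,X)$ is a complex multiple of $X$. At the point $w=tv$, the unit tangent vector $X$ in the coordinate direction $e$ therefore satisfies
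\[
|\II(X,X)|=|2\phi_2(e)+6t\,\phi_3(e,e,v)|+O(t^2),
\]
where $\phi_3$ has been polarized. Applying the maximality of $\kappa$ to $v$ and $iv$ gives
\begin{equation}\label{cubic}
\langle\phi_3(e,e,v),\eta\rangle=0\qquad\text{for all }v\in T_pM.
\end{equation}

Apply Lemma \ref{ozawa} with $x=te$ for small $t>0$, and put $w=te+y$. By (\ref{local}), the inequality $g_q(w)\leq g_q(0)$ reads
\begin{equation}\label{quartic}
B(y)+|\phi_2(w)|^2-|\langle\phi_2(w),\eta\rangle|^2\leq2\Re\langle\phi_3(w)+\phi_4(w),\eta\rangle+O(|w|^5).
\end{equation}
By (\ref{cubic}), the term involving $\phi_3$ is $O(t|y|^2+|y|^3)$. Since $B$ is positive definite on $E^\perp$ and $y\to0$, we conclude first that $y=O(t^2)$. Now discard $B(y)\geq0$, divide (\ref{quartic}) by $t^4$, and let $t\to0$. This gives
\[
\tfrac14(\kappa^2-1)\leq2\Re\langle\phi_4(e),\eta\rangle .
\]
The maximum $\kappa$ is also attained at $ie$. Replacing $e$ by $ie$ changes the sign of $\eta$ and leaves $\phi_4(e)$ unchanged. Adding the two resulting inequalities gives $\kappa\leq1$.
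\end{proof}

We use the following theorem. For curves, it also follows directly from the Gauss-Bonnet formula.

\begin{theorem}[Ros, \cite{Ro}]\label{ros}
A compact complex manifold immersed in $\C P^N$ with holomorphic sectional curvature at least $2$ is a standard embedding.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tight}]
The holomorphic sectional curvature of $M$ is $4-2|\II(e,e)|^2$. So equality implies that $M$ is standard, by Proposition \ref{pinching} and Theorem \ref{ros}.

Conversely, let $M$ be standard. Then $\widetilde M$ is an orbit of the isotropy representation of an irreducible Hermitian symmetric space, of rank $\varrho$ say, and it meets a maximal abelian subspace in $2\varrho$ points (see \cite{NT,Oh}). In the order of the table, the ranks are $1$, $2$, $a+1$, $m+1$, $\lfloor l/2\rfloor$, $2$, $3$. By the theorem of Bott and Samelson \cite{BS}, a general height function on $\widetilde M$ has these $2\varrho$ critical points and is perfect over $\Z_2$. By \cite[Propositions 2.8 and 3.1]{Ho}, $\T(M)$ is the Euclidean total curvature of $\widetilde M$. Hence
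\[
\T(M)=2\varrho=\beta(\widetilde M;\Z_2)=2\lambda(M;\Z_2),
\]
and both inequalities in Proposition \ref{chain} are equalities for $F=\Z_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{question}]
The stated equality says that $2\lambda(M;\R)=\T(M)$. It forces $M$ to be standard, by Proposition \ref{chain} and Theorem \ref{tight}. For a standard embedding, $\lambda(M;\R)$ is the largest Betti number. This is $1$ for odd-dimensional quadrics and Veronese manifolds, and is $\varrho$ in all other cases.
\end{proof}

\begin{proof}[Proof of Part B of Theorem \ref{main}]
Since $M$ is not linear, $d\geq2$. Let $F$ have characteristic dividing $d$. Then $h^m=0$ in $H^*(M;F)$, so $H^0$ and $H^{2m}$ lie in different strings. Proposition \ref{chain} gives $4\leq2\beta(U;F)\leq\T(M)$. If $\T(M)=4$, then $M$ is standard by Theorem \ref{tight}, and the table gives the list.
\end{proof}

\section{The Optimal Bound for the Betti Numbers}\label{betti}

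\begin{proof}[Proof of Part A of Theorem \ref{main}]
We show that either $\beta(M;F)\leq m\beta(U;F)$, or $\beta(M;F)<\frac m2\T(M)$.

If $M$ is a curve of genus $g$, then $\beta(M;F)=2g+2\leq2g+d=\beta(U;F)$. Let $m\geq2$, and write $\lambda=\lambda(M;F)$. If $\beta(M;F)\leq m\lambda$, the first alternative follows from Proposition \ref{chain}.

Suppose that $\beta(M;F)>m\lambda$. A string has length at most $m+1$, and one of length $m+1$ contains $H^0$ and $H^{2m}$. So exactly one string has length $m+1$, and all the others have length $m$. The latter avoid degrees $0$ and $2m$, so they begin in degree $1$. In particular $\beta_2(M;F)=1$.

By the universal coefficient theorem, $\beta_2(M;\R)=1$ and $\beta_1(M;F)=\beta_1(M;\R)$. If $\alpha$ were a nonzero holomorphic $1$-form, then $i\alpha\wedge\bar\alpha$ would represent a nonzero class of square zero, which cannot be a multiple of $h$. Therefore $\beta_1(M;F)=0$ and $\lambda=1$. Part B now gives $\beta(M;F)=m+1<2m\leq\frac m2\T(M)$.

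The inequality in Part A follows from Theorem \ref{tight}, which also shows that equality forces $M$ to be standard. Standard embeddings have torsion-free homology. In the table, $\sum\beta_i=\frac m2\T(M)$ holds exactly for the conic and for $\C P^1\times\C P^{m-1}$. The following example proves the remaining assertion.
\end{proof}

\begin{example}
Let $\Sigma$ be a smooth plane curve of degree $e$ and genus $g=\frac12(e-1)(e-2)$. Embed $M=\Sigma\times\C P^{m-1}$ by the Segre map. Then $\beta(M;F)=m(2g+2)$ and $\chi_0=me$. For $\mu\geq1$, the section $Z_\mu$ is a $\C P^{\mu-1}$-bundle over $\Sigma$, so $\chi_\mu=\mu(2-2g)$. By (\ref{polar}), the only nonzero polar degrees are $\delta_0=me$, $\delta_1=2g-2+2me$ and, if $m\geq2$, $\delta_2=me$. The inequality just proved and Proposition \ref{polarbounds} give
\[
4g+4\leq\T(M)\leq4g+8me .
\]
Hence $\beta(M;F)/\T(M)\to\frac m2$ as $e\to\infty$.
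\end{example}

\section{Manifolds with Total Curvature Less Than Six}\label{six}

In this section $M$ is not linear, so the integer $k$ of Proposition \ref{polarbounds} is positive.

\begin{lemma}\label{topindex}
For almost every $q$, the function $g_q$ has a critical point of index $k$.
\end{lemma}

\begin{proof}
Let $M^*\subset\C P^N$ be the image of $P$ under $(p,[\xi])\mapsto[\xi]$. It is the complex conjugate of the dual variety of $f(M)$. Choose a dense Zariski-open set $M_0^*$ of smooth points over which $P\to M^*$ is a submersion. Over $M_0^*$, exactly $k$ of the $\kappa_i$ are nonzero.

If $[\xi]$ is a nearest point of $M^*$ to $q$, the geodesic from $[\xi]$ to $q$ is orthogonal to the tangent cone of $M^*$, because this is a complex cone. For fixed $[\xi]$, such $q$ therefore lie in a linear subspace of dimension at most $N-\dim M^*$. Those $q$ with a nearest point outside $M_0^*$ thus form a semialgebraic set of real dimension less than $2N$.

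For almost every $q$, the nearest point $[\xi]$ consequently lies in $M_0^*$. The biduality theorem \cite{Te} then gives $q=[\cos(r)z+\sin(r)\xi]$, where $0<r<\frac\pi2$, $[z]=f(p)$, and $\xi$ is normal to $M$ at $p$. Here $z$ and $\xi$ are unit vectors. Thus $p$ is critical for $g_q$.

Let $e$ be a unit principal vector of $\xi$ with curvature $\kappa>0$. Take a curve $z(t)$ in $\widetilde M$ with $z(0)=z$ and $z'(0)=e$, and extend $\xi$ to a parallel normal field along it. Then $\xi'(0)=-\kappa e$. Differentiating $\Re\langle\xi',z\rangle=0$ and $\Re\langle\xi',\xi\rangle=0$ gives $\Re\langle\xi'',z\rangle=\kappa$ and $\Re\langle\xi'',\xi\rangle=-\kappa^2$ at $t=0$. Since $[\xi]$ is nearest to $q$, we obtain $\kappa\cos r-\kappa^2\sin r\leq0$. If $g_q$ is Morse, this means that $\kappa\tan r>1$. So $p$ has index $k$.
\end{proof}

From now on, assume that $\T(M)<6$. By (\ref{average}), for a set of $q$ of positive measure, $g_q$ has just two critical points, of indices $0$ and $k$. Hence
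\begin{equation}\label{sphere}
U\text{ is homotopy equivalent to }S^k .
\end{equation}
Also, $f$ is birational onto its image, since for almost every $q$ each index occurs a multiple of $\deg f$ times. If $m=1$, then $2g+d=\beta(U;\R)=2$, and $M$ is a conic. We assume that $m\geq2$.

The Gysin sequence of $Z_{m-1}\subset M$ and the Lefschetz hyperplane theorem show that multiplication by $h$ is an isomorphism $H^{j-2}(M;\Z)\to H^j(M;\Z)$ for $0<j<k$. Therefore
\begin{equation}\label{integral}
H^{2i}(M;\Z)=\Z h^i\ \text{ for }2i<k,\qquad H^j(M;\Z)=0\ \text{ for odd }j<k .
\end{equation}
Write $\beta_j^0=\beta_j-\beta_{j-2}$ for the primitive real Betti numbers, and $v_\mu=\beta_\mu(Z_\mu)-\beta_\mu(Z_{\mu+1})$ for the rank of the vanishing cohomology. Both are even in odd degrees. The same Gysin sequence and the hard Lefschetz theorem give
\begin{equation}\label{complement}
\beta_j(U)=\beta^0_j(M)\ \text{ for }j<m,\qquad\beta_m(U)=\beta_m^0(M)+v_{m-1}.
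\end{equation}
These formulas hold for any projective manifold. Applying them to $Z_i$ and $Z_{i-1}$, we can rewrite (\ref{polar}) as
\begin{equation}\label{class}
\delta_i=\beta_i^0(Z_i)+2v_{i-1}+v_{i-2},\qquad 2\leq i\leq m.
\end{equation}

\begin{lemma}\label{strings}
If $k$ is odd, then $M$ is a quadric. If $k=2n$, then $v_\mu=0$ for $2n-1\leq\mu<m$. In that case, for $2n-1\leq\mu\leq m$, the real cohomology of $Z_\mu$ consists of two strings of lengths $\mu+1$ and $\mu+1-2n$, and all of it has Hodge type $(p,p)$.
\end{lemma}

\begin{proof}
If $k$ is odd, then (\ref{sphere}), (\ref{complement}) and parity force $k=m$ and $v_{m-1}=1$. By (\ref{integral}) and the Lefschetz hyperplane theorem, $h^{(m-1)/2}$ is an indivisible vector of square $d$ in the unimodular lattice $H^{m-1}(Z_{m-1};\Z)$, which has rank two. Its orthogonal complement is generated by a vector of square $\pm d$. Since $k=m$, there is a hyperplane section with a node. Its vanishing cycle lies in this complement and has square $\pm2$. So $d=2$, and $M$ is a quadric.

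Let $k=2n$. If $k=m$, then $v_{m-1}=0$ by (\ref{complement}) and parity. If $k<m$, the required vanishing follows from (\ref{class}), since $\delta_i=0$ for $i>k$. By (\ref{complement}), the primitive cohomology of $M$ has rank one in degrees $0$ and $2n$ and is otherwise zero. The Lefschetz theorems give the rest.
\end{proof}

Assume from now on that $k=2n$, and put
\[
\rho=\mu+1-n,\qquad\gamma=3n^2-n,\qquad d^*=\delta_{2n}.
\]
The two strings of $Z_\mu$ have lengths $\rho\pm n$. We regard the invariants of $Z_\mu$ as functions of $\rho$, and write $\Delta$ for the forward difference. For $a_i=\int_{Z_\mu}c(Z_\mu)h^i$, adjunction gives
\[
a_0=\chi_\mu,\qquad\Delta a_i=a_{i-1}\quad(i\geq1).
\]

We need two identities of the kind introduced by Libgober and Wood \cite{LW} and extended by Salamon \cite{Sa}. Let $x_i$ be the Chern roots of $Z_\mu$. Put $p_l=\sum x_i^l$ and $\Theta_l=\sum(-1)^{p+q}h^{p,q}(2p-\mu)^l$. The Hirzebruch-Riemann-Roch theorem, after rescaling the $x_i$ by $\epsilon$, says that
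\begin{align*}
\sum_{p,q}(-1)^{p+q}h^{p,q}e^{\epsilon(\mu/2-p)}
&=\int\prod_ix_i\frac{\sinh(\epsilon(1+x_i)/2)}{\sinh(\epsilon x_i/2)}\\
&=\int c(Z_\mu)\exp\Big(\frac{\epsilon^2}{24}(\mu+2p_1)-\frac{\epsilon^4}{2880}(\mu+4p_1+6p_2+4p_3)+\cdots\Big).
\end{align*}
Comparing coefficients gives
\begin{align}
3\Theta_2&=\int c(Z_\mu)(\mu+2p_1),\label{lw2}\\
15\Theta_4&=\int c(Z_\mu)\big(5(\mu+2p_1)^2-2(\mu+4p_1+6p_2+4p_3)\big).\label{lw4}
\end{align}
A string of length $\ell$ as in Lemma \ref{strings} contributes $\ell^3-\ell$ to $3\Theta_2$, and $3\ell^5-10\ell^3+7\ell$ to $15\Theta_4$. By (\ref{integral}) and adjunction, for each $1\leq l<n$ there is an integer $u_l$, independent of $\mu$, with $p_l=(\rho+u_l)h^l$.

\begin{lemma}\label{index}
If $n\geq2$, then either $M$ is a quadric, or $u_1=0$ and $a_1=\rho^2-\rho+\gamma$ for $\rho\geq n$.
\end{lemma}

\begin{proof}
For $\rho\geq n$ we have $a_0=2\rho$, so $a_1=\rho^2-\rho+\gamma+\alpha$ for a constant $\alpha$. Equation (\ref{lw2}) becomes
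\[
u_1(\rho^2-\rho+\gamma)+\alpha(\rho+u_1)=0,\qquad n\leq\rho\leq m+1-n.
\]
The values $\rho=n$ and $n+1$ give $\alpha=-2nu_1$ and $u_1(n-1-u_1)=0$. If $u_1\neq0$, the left side has at most two roots, so $m=2n$ and $c_1(M)=mh$. By the theorem of Kobayashi and Ochiai \cite{KO}, this equation characterizes the quadric.
\end{proof}

In the next three lemmas, $n\geq2$ and $M$ is not a quadric. Thus $K_M=L^{-(m+1-n)}$.

\begin{lemma}\label{hodge}
We have $\delta_{2n-1}=nd^*$, and
\[
\chi_{2n-1}=2n,\qquad\chi_{2n-2}=2n-2+d^*,\qquad\chi_{2n-3}=(n-2)(2-d^*).
\]
The middle cohomology of $Z_{2n-2}$ has only type $p=q$, and that of $Z_{2n-3}$ has only types with $|p-q|=1$.
\end{lemma}

\begin{proof}
Consider $Z=Z_{2n}$, immersed in $\C P^{N'}$, and its conormal variety. The Hessian of a tangent hyperplane at its point of tangency is a section of $S^2\Omega_Z\otimes\mathcal O(1,1)$. Since $\delta_{2n}>0$, its determinant is not identically zero. As $c_1(Z)=(n+1)h$, the determinant vanishes on a divisor $R$ of class $2nh'-2h$. Hence $R\cdot(h')^{N'-2}=2nd^*-2\delta_{2n-1}$.

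If this number were nonzero, the projection to the dual space would be generically finite on some component of $R$. A general point of that component is isolated in its fibre. It therefore gives a hyperplane section with an isolated singular point which is not a node. The Milnor fibre of such a point contains two cycles with nonzero intersection number, because its Dynkin diagram is connected and has at least two vertices \cite{AGV}. These cycles give nonzero vanishing classes in a nearby smooth section, contrary to $v_{2n-1}=0$. So $\delta_{2n-1}=nd^*$, and (\ref{polar}) gives the Euler characteristics.

For $\rho\geq n$, the quantities $a_i$ and $\Theta_l$ are given by polynomials in $\rho$. For $\Theta_l$ we use the two-string formula, and for $a_2,a_3$ we use $\Delta a_i=a_{i-1}$. For $\rho<n$, call the difference between a quantity and its polynomial its \emph{error}. The relations $\Delta a_i=a_{i-1}$ show that the errors of $(a_0,a_1,a_2,a_3)$ are
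\begin{equation}\label{errors}
d^*(1,-1,1,-1)\ \text{ at }\rho=n-1,\qquad d^*(-\rho,\rho-1,2-\rho,\rho-3)\ \text{ at }\rho=n-2 .
\end{equation}

At $\rho=n-1$ we have $\mu=2\rho$, so (\ref{lw2}) shows that $\Theta_2$ has error $0$. The formal string of length $-1$ contributes nothing to $\Theta_2$ or $\Theta_4$. Hence $\sum h^{p,q}(p-q)^2=0$ on the middle cohomology, and $\Theta_4$ also has error $0$.

At $\rho=n-2$ we have $\mu=2\rho+1$, so (\ref{lw2}) shows that $\Theta_2$ has the same error $-\rho d^*$ as $a_0$. The formal string of length $-2$ contributes $-2$ to each of $a_0$, $\Theta_2$ and $\Theta_4$. Hence $\sum h^{p,q}((p-q)^2-1)=0$ on the middle cohomology, and $\Theta_4$ also has error $-\rho d^*$.
\end{proof}

The divisibility argument which begins the next proof is Fedorov's \cite{Fe}.

\begin{lemma}\label{lower}
$n^2+1\leq d\leq d^*$.
\end{lemma}

\begin{proof}
Let $c$ be the codimension of $f(M)$ in its span, and suppose that $c\leq n$. Then $c<m$, so the immersion $f$ is an embedding by the theorem of Fulton and Hansen \cite{FH}. The Chern classes of its normal bundle lie in $\Z[h]$. Below degree $c$ this follows from (\ref{integral}), and in degree $c$ the self-intersection formula gives $dh^c$. So the Chern classes of $M$ and $Z_{m-1}$ lie in $\Z[h]$, and $d$ divides $\chi_m-\chi_{m-1}=2$. This makes $M$ a quadric. Hence $c\geq n+1$.

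Next we use Castelnuovo's argument on the curve $Z_1$, whose canonical bundle is $L^{n-2}$. Its general hyperplane section consists of $d$ points in linearly general position in $\C P^c$. If $d\leq c(n-1)+1$, these points impose independent conditions on forms of every degree $j\geq n-1$. Then $H^1(Z_1,L^{j-1})\cong H^1(Z_1,L^j)$ for all such $j$, so $H^1(Z_1,L^{n-2})=0$. This is false. Therefore $d\geq c(n-1)+2\geq n^2+1$.

By (\ref{integral}) and the Lefschetz hyperplane theorem, $h^{n-1}$ is an indivisible vector of square $d$ in the unimodular lattice $H^{2n-2}(Z_{2n-2};\Z)$. Its orthogonal complement $\Lambda$ has discriminant $\pm d$. By Lemma \ref{hodge} and the Hodge-Riemann relations, $\Lambda$ is definite of rank $d^*-1$. Since $H_{2n-2}(Z_{2n-1};\Z)\cong\Z$, the lattice $\Lambda$ is the vanishing lattice of $Z_{2n-2}$ in $Z_{2n-1}$.

This lattice is generated by the vanishing cycles of a Lefschetz pencil. They have square $\pm2$, and the group generated by their reflections permutes them transitively up to sign \cite{La}. The proof of these facts uses only that the dual variety is irreducible and that a general tangent hyperplane cuts out a single node. So it applies to an immersion which is birational onto its image. Thus $\Lambda$ is, up to sign, an irreducible root lattice. Such a lattice of rank $l$ has discriminant $l+1$ or at most $4$. As $d\geq5$, we obtain $d\leq d^*$.
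\end{proof}

\begin{lemma}\label{upper}
If $m=2n$, then $d^*<9n^2/(3n-1)$. If $m>2n$ and $n\geq4$, then $d^*\leq n^2$.
\end{lemma}

\begin{proof}
Let $m=2n$. We have $\sum C_i<3$, $\sum(-1)^iC_i=\chi(U)=2$ and $C_0\geq1$. Hence $C_m<\frac32$. Proposition \ref{polarbounds} and Lemma \ref{hodge} give the first assertion:
\[
\frac32>d^*\int_0^{1/n}(1-nx)(1-x)\,dx=d^*\,\frac{3n-1}{6n^2}.
\]

Now let $m>2n$ and $n\geq4$. Equation (\ref{lw4}) says that $\mathcal L=-12u_2a_2-8u_3a_3$, where
\[
\mathcal L=15\Theta_4-(5\mu^2-2\mu)a_0-(20\mu-8)\rho a_1-(20\rho-12)\rho a_2+8\rho a_3 .
\]
For $\rho\geq n$, there are constants $\alpha_2,\alpha_3$ such that
\[
a_2=2\tbinom\rho3+\gamma\rho+\alpha_2,\qquad a_3=2\tbinom\rho4+\gamma\tbinom\rho2+\alpha_2\rho+\alpha_3 .
\]
Substitute $\mu=\rho+n-1$. Modulo polynomials of degree at most $2$ in $\rho$, we find
\begin{align*}
15\Theta_4&\equiv6\rho^5+(60n^2-20)\rho^3,\\
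(5\mu^2-2\mu)a_0&\equiv10\rho^3,\\
(20\mu-8)\rho a_1&\equiv20\rho^4+(20n-48)\rho^3,\\
(20\rho-12)\rho a_2&\equiv\tfrac{20}3\rho^5-24\rho^4+(20\gamma+\tfrac{76}3)\rho^3,\\
8\rho a_3&\equiv\tfrac23\rho^5-4\rho^4+(4\gamma+\tfrac{22}3)\rho^3 .
\end{align*}
Thus $\mathcal L\equiv4\gamma\rho^3$. Using (\ref{errors}) and the errors of $\Theta_4$ found in Lemma \ref{hodge}, the errors of $\mathcal L$ at $\rho=n-1$ and $\rho=n-2$ are, respectively,
\begin{gather*}
-\rho d^*\big[(20\rho-4)-(40\rho-8)+(20\rho-12)+8\big]=0,\\
\rho d^*\big[-15+(20\rho^2+16\rho+3)-(40\rho+12)(\rho-1)+(20\rho-12)(\rho-2)+8(\rho-3)\big]=0 .
\end{gather*}
So $\mathcal L$ is given by a single cubic polynomial for $n-2\leq\rho\leq n+2$. All five of these sections exist because $m>2n$. Taking third differences gives
\[
24\gamma=-12u_2(\chi_{\mu+1}-\chi_\mu)-8u_3\chi_\mu,\qquad\mu=2n-2,\ 2n-3 .
\]

Since $p_2=c_1^2-2c_2$ and $p_3=c_1^3-3c_1c_2+3c_3$, (\ref{integral}) shows that $u_2$ is even and $u_3$ is divisible by $3$. Hence $x=-u_2/2$ and $y=u_2/2-u_3/3$ are integers. The two equations become
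\[
\gamma=2nx+(2n-2+d^*)y=(2n-2+d^*)x-(n-2)(d^*-2)y .
\]
It follows that $(d^*-2)x=((n-1)d^*+2)y$. As $d^*>2$, the integers $x$ and $y$ have the same sign, and it is positive because $\gamma>0$. Then $y\geq1$ and $x>(n-1)y$, so $x\geq n$. Therefore $3n^2-n\geq2n^2+2n-2+d^*$, and $d^*\leq n^2$.
\end{proof}

\begin{proof}[Proof of Part C of Theorem \ref{main}]
Suppose that $M$ is not a quadric. Then $m\geq2$, and $k=2n$ by Lemma \ref{strings}. For $n\geq4$, Lemma \ref{upper} gives $d^*\leq n^2$ in both of its cases, which contradicts Lemma \ref{lower}. Three values of $n$ remain.

If $n=1$, then $\beta_2(M)=2$, and $Z_1$ is rational by Lemma \ref{strings}. A polarized manifold of sectional genus zero is a linear space, a quadric, the Veronese surface or a rational normal scroll \cite{Fu}. Only the scrolls have $\beta_2=2$.

If $n=2$, then $-K_M=(m-1)L$, with $m\geq4$, $\beta_2=1$ and $d\geq5$. By Fujita's classification of del Pezzo manifolds \cite{Fu}, $M$ is a linear section of $G(2,5)$.

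If $n=3$, then $-K_M=(m-2)L$, with $m\geq6$, $\operatorname{Pic}M=\Z L$ and $d\geq10$. By the classification of Mukai and Mella \cite{Mu,Me}, there are four possibilities:
\begin{itemize}
\item a double cover of $G(2,5)$, with $d=10$;
\item a linear section of $OG(5,10)$, with $d=12$;
\item a linear section of $G(2,6)$, with $d=14$;
\item the Lagrangian Grassmannian $LG(3,6)$, with $d=16$ and $m=6$.
\end{itemize}
The first and third have $\beta_4\geq2$, contrary to (\ref{integral}). If $m=6$, then $d\leq d^*<\frac{81}8$ by Lemmas \ref{lower} and \ref{upper}, which excludes the other two. So $M$ is a linear section of $OG(5,10)$ of dimension at least $7$.
\end{proof}

\end{document}
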